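# Two out of three in ind-categories: an exact criterion, and model structures without admissibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an intrinsic necessary and sufficient condition for a small weak cofibration category to be ind-admissible. We show that every small left proper weak cofibration category, admissible or not, induces a combinatorial model structure on its ind-category. We also characterize the left proper ones that are admissible with a proper induced structure. As a special case, Barnea's admissibility theorem holds without the simplicial structure, the finite limits, or the hypothesis on homotopy equivalences. Finally, finite simplicial sets with the Joyal equivalences are not ind-admissible. The example shows that Joyal fibrations are not closed under filtered colimits, and it disproves a conjecture of Feller.

## 1. Introduction

### 1.1. Setting and known results

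A *weak cofibration category* is a category $\mathcal C$ with finite colimits and two subcategories containing the isomorphisms: the cofibrations $I$ and the weak equivalences $\mathcal W$. The axioms are:

- $\mathcal W$ satisfies two out of three.
- $I$ and $J:=I\cap\mathcal W$ are stable under cobase change.
- Every map factors as a cofibration followed by a weak equivalence.

**Throughout, $\mathcal C$ is an essentially small weak cofibration category.** An object $A$ is *cofibrant* if $\emptyset\to A$ is in $I$, and *fibrant* if maps into $A$ extend along all members of $J$. We call $\mathcal C$ *left proper* if $\mathcal W$ is stable under cobase change along cofibrations. This holds whenever all objects are cofibrant [GJ, II.8.5].

Let $\mathbf L=\operatorname{Lw}^{\cong}(\mathcal W)$ be the class of maps in $\operatorname{Ind}\mathcal C$ that are isomorphic to levelwise weak equivalences. One calls $\mathcal C$ *ind-admissible* if $\mathbf L$ satisfies two out of three. In that case Barnea and Schlank construct a model structure on $\operatorname{Ind}\mathcal C$ with weak equivalences $\mathbf L$ and generating sets $I$ and $J$ [BS, Theorem 1.5].

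The best criteria for admissibility that I know of are two sufficient conditions.

- **Barnea–Schlank** [BS, Corollary 3.8], extending Isaksen [I]: $\mathcal C$ has finite limits and "proper factorizations". In particular, every map must factor as a weak equivalence followed by a *right proper* map, that is, a map along which base change preserves $\mathcal W$.
- **Barnea** [B, main theorem]: $\mathcal C$ is simplicial and has finite limits, every object is fibrant and cofibrant, and simplicial homotopy equivalences lie in $\mathcal W$.

Two related constructions bypass admissibility. Blom and Moerdijk [BM] obtain model structures on ind-categories of simplicially tensored categories in which every object is injective for the trivial cofibrations. Henry [H] obtains a semi-model structure on a different completion of a cofibration category whose objects are all fibrant and cofibrant.

### 1.2. New results

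A *square* $u\to v$ is a morphism in an arrow category. We use three terms.

- A square is *solvable* if it factors as $u\to w\to v$ with $w\in\mathcal W$. We call $w$, with this factorization, a *solution*.
- A square in $\mathcal C$ is a *levelwise equivalence* if both its components lie in $\mathcal W$.
- A square $u\to v$ in $\mathcal C$ is *weakly solvable* if there are levelwise equivalences $u'\to u$ and $v\to v'$ such that the composite $u'\to v'$ is solvable.

**Theorem A.** *$\mathcal C$ is ind-admissible if and only if, for every infinite sequence $u_0\to u_1\to\cdots$ of weakly solvable squares in $\mathcal C$, some composite $u_0\to u_n$ is solvable.*

Let $\mathbf W$ be the smallest class of maps in $\operatorname{Ind}\mathcal C$ that contains $\mathbf L$ and satisfies two out of three. Thus admissibility means $\mathbf W=\mathbf L$. Propositions 3.2 and 4.2 describe $\mathbf W$ explicitly.

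**Theorem B.** *If $\mathcal C$ is left proper, then $\operatorname{Ind}\mathcal C$ has a left proper combinatorial model structure with generating cofibrations $I$ and weak equivalences $\mathbf W$. Moreover:*

1. *The fibrant objects are the $J$-injective ones. A map with fibrant codomain is a fibration iff it is $J$-injective, and a weak equivalence iff it lies in $\mathbf L$.*
2. *A map of $\mathcal C$ lies in $\mathbf W$ iff it is invertible in $\mathcal C[\mathcal W^{-1}]$.*
3. *$J$ generates the trivial cofibrations iff $\mathcal C$ is ind-admissible. In that case this is the Barnea–Schlank model structure.*

Given maps $K\to P\xrightarrow{h}Y$ in $\mathcal C$, call $h$ *null relative to $K$* if it factors in $\mathcal C$ as $P\to L\to Y$ with $K\to P\to L$ in $\mathcal W$. Consider a descent condition and an approximation condition.

- **(Des)** If $K\to P$ is in $I$, $j\colon Y\to Y'$ is in $J$, and $h\colon P\to Y$ is such that $jh$ is null relative to $K$, then $h$ is null relative to $K$.
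- **(App)** Every square from a cofibration $A\to B$ to a weak equivalence $Y\to Y'$ of $\mathcal C$ has a solution $K\to L$ such that $L\to Y'$ is null relative to $B$.

**Theorem C.** *Let $\mathcal C$ be left proper.*

1. *If (Des) holds, then $\mathcal C$ is ind-admissible.*
2. *$\mathcal C$ is ind-admissible with a proper induced model structure if and only if (Des) and (App) hold.*
3. *(Des) holds if every object is fibrant. It also holds if $\mathcal C$ has pullbacks and every map factors as a weak equivalence followed by a right proper map.*

In particular, **every left proper $\mathcal C$ whose objects are fibrant is ind-admissible.** This removes the simplicial structure, the finite limits and the homotopy equivalence hypothesis from Barnea's theorem, and weakens cofibrancy to left properness.

Raptis–Rosický [RR] and Barnea–Schlank [BS] proved that every weak homotopy equivalence of simplicial sets is a filtered colimit of weak homotopy equivalences between finite simplicial sets. The analogue for quasi-categories fails.

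**Theorem D.** *The Joyal model structure has a trivial cofibration $k\colon X\to Y$, bijective on vertices and not an isomorphism, such that:*

1. *$k$ is not a filtered colimit of weak categorical equivalences between finite simplicial sets;*
2. *$k$ is the colimit of a sequence of Joyal fibrations;*
3. *$k$ has the right lifting property against every Joyal trivial cofibration that adds only finitely many edges.*

*Finite simplicial sets, with the monomorphisms and the weak categorical equivalences, form a weak cofibration category that is not ind-admissible.*

A non-invertible map does not lift against itself. Hence Joyal fibrations are not closed under filtered colimits, and the Joyal trivial cofibrations are not generated by maps between finite simplicial sets.

Campbell [C] showed that the inner horn inclusions do not generate the trivial cofibrations that are bijective on vertices. Feller conjectured that adding the special outer horn inclusions suffices [F, Conjecture 5.24]. Each of these inclusions adds only finitely many nondegenerate simplices, so (3) disproves the conjecture.

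The last theorem shows the limits of further improvement.

**Theorem E.**

1. *Barnea's theorem becomes false if either "fibrant" or "cofibrant" is deleted from its hypotheses.*
2. *Left properness cannot be omitted from Theorem B.*
3. *Ind-admissibility cannot be characterized by any set of first-order axioms on $(\mathcal C,I,\mathcal W)$, even when every map is a cofibration.*

Part (3) explains why Theorem A involves infinite sequences. Theorems A–C dualize to pro-categories. For example, Theorem B applies to every small Brown category of fibrant objects with finite limits.

Testing maps by factoring squares through small weak equivalences goes back to J. Smith's solution set condition, and is used in [RR]. The example in Theorem D borrows from [C] the idea of using two maps with a common retraction, one of which is inner anodyne.

## 2. Solvable squares

Put $\mathcal M=\operatorname{Ind}\mathcal C$, and call the objects and maps of $\mathcal C$ *finite*. We use the following standard facts [AR]. The category $\mathcal M$ is locally finitely presentable, the inclusion $\mathcal C\to\mathcal M$ preserves finite colimits, and $\mathcal M^\to\simeq\operatorname{Ind}(\mathcal C^\to)$. In particular, finite maps are finitely presentable in $\mathcal M^\to$. This gives the following principle.

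> **Compactness.** Let $f=\operatorname{colim}f_t$ be a filtered colimit in $\mathcal M^\to$, and let $u\to f_t$ be a square with $u$ finite. If $u\to f$ is solvable, then $u\to f_s$ is solvable for some $t\to s$.

For a class $S$ of finite maps, let $\operatorname{Lw}(S)$ be the class of filtered colimits in $\mathcal M^\to$ of members of $S$. Thus $\mathbf L=\operatorname{Lw}(\mathcal W)$.

**Lemma 2.1.** *A map $f$ lies in $\operatorname{Lw}(S)$ iff every square from a finite map to $f$ factors through a member of $S$. Hence $\operatorname{Lw}(S)$ is closed under filtered colimits and retracts.*

*Proof.* Necessity follows from finite presentability. Conversely, the condition says that every object of the filtered category $\mathcal C^\to/f$ maps to an object of the full subcategory $S/f$. That subcategory is therefore filtered and cofinal, and its colimit is $f$. ∎

Let $i\colon A\to B$ be in $I$. Call a solution $K\to L$ of a square $i\to f$ *normal* if $A\to K$ and $K\sqcup_AB\to L$ are in $I$. In that case $K\to L$ is in $J$ and $B\to L$ is in $I$.

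**Lemma 2.2.** *Let $i\in I$. Every solution of $i\to f$ receives a map from a normal solution. If $f$ is $J$-injective, every solvable square $i\to f$ has a diagonal filler.*

*Proof.* Let $K_0\to L_0$ be a solution. Choose factorizations
$$A\to K\to K_0,\qquad K\sqcup_AB\to L\to L_0$$
into a cofibration followed by a weak equivalence. Then $K\to L$ is in $\mathcal W$ by two out of three, so it is a normal solution. For the second claim, lift against $K\to L$ and restrict to $B$. ∎

**Lemma 2.3.**

1. *Every $I$-injective map lies in $\mathbf L$.*
2. *Let $S$ be $I$ or $J$. Every relative $S$-cell complex $X\to X'$ lies in $\operatorname{Lw}(S)$. If $X$ is finite, then $X'$ is a filtered colimit, under $X$, of finite objects $X'_t$ with $X\to X'_t$ in $S$.*

*Proof.* (1) Consider a square from a finite map $A\to B$ to an $I$-injective map $X\to Y$. Factor $A\to B$ as a cofibration $A\to K$ followed by a weak equivalence. Choose a lift $K\to X$ under $A$ and over $Y$. Then $K\to B$ is a solution.

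(2) Use transfinite induction, attaching one cell at a time. Identities lie in $\operatorname{Lw}(S)$, and Lemma 2.1 handles limit stages. For a successor stage, write $X\to X'$ as a directed colimit of maps $X_t\to X'_t$ in $S$, and attach a cell $K\to L$ along $K\to X'$. After passing to a cofinal set of indices, the attaching map factors compatibly through all $X'_t$. Then $X\to X'\sqcup_KL$ is the colimit of the maps
$$X_t\to X'_t\to X'_t\sqcup_KL,$$
which lie in $S$.

If $X$ is finite, replace $X_t\to X'_t$ by its cobase change $X\to X\sqcup_{X_t}X'_t$. ∎

Call an object of $\mathcal M$ *fibrant* if it is $J$-injective. Quillen's small object argument for $J$, with $\omega$ steps, gives a natural relative $J$-cell complex
$$r_X\colon X\to RX$$
with $RX$ fibrant. By Lemma 2.3, $r_X\in\mathbf L$. The functor $R$ preserves filtered colimits, because each step is built from colimits and from the functors $\operatorname{Hom}(K,-)$ with $K$ finite.

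## 3. The two out of three closure

A *test map* is a member of $I$ with cofibrant domain. Every finite map $u\colon A\to B$ receives a levelwise equivalence from a test map $\tilde u\colon\tilde A\to\tilde B$: factor $\emptyset\to A$, and then factor $\tilde A\to B$. We call $\tilde u\to u$ a *resolution*.

Let $\mathbf E$ be the class of maps $f$ of $\mathcal M$ such that every square from a test map to $f$ is solvable. By Lemma 2.1, $\mathbf L\subseteq\mathbf E$.

For maps $X\xrightarrow fY\xrightarrow gZ$, we use without comment the squares $(1,g)\colon f\to gf$ and $(f,1)\colon gf\to g$.

**Lemma 3.1.** *Let $X\xrightarrow fY\xrightarrow gZ$ be maps in $\mathcal M$, and let $i\colon A\to B$ be a test map.*

*(a) Suppose $f\in\mathbf E$. A square $i\to gf$ is solvable if the induced square $i\to g$ is. In particular, $\mathbf E$ is closed under composition.*

*(b) If $f,gf\in\mathbf E$, then $g\in\mathbf E$.*

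*(c) Suppose $g\in\mathbf E$, and let $i\to f$ be a square such that $i\to gf$ is solvable. Then $i\to jf$ is solvable for some cobase change $j\colon Y\to Y'$ of a member of $J$. If $Y$ is fibrant, or if (Des) holds, then $i\to f$ is itself solvable.*

*Proof.* (a) Take a normal solution $K\to L$ of $i\to g$. Then $A\to K$ is a test map, and the maps $A\to X$ and $K\to Y$ form a square from it to $f$. Let $K'\to L'$ be a solution of that square. Since $K\to L$ is in $J$, the composite
$$K'\to L'\to L'\sqcup_KL$$
is in $\mathcal W$. It solves $i\to gf$, by means of $A\to K'\to X$ and $B\to L\to L'\sqcup_KL\to Z$.

(b) Consider a square $i\to g$. Its component $A\to Y$ defines a square from the test map $\emptyset\to A$ to $f$. Take a normal solution $K\to L$. Then $K$ is cofibrant, and $A\to Y$ factors through $L$.

The composite $K\to L\to L\sqcup_AB$ is a test map. The maps $K\to X$ and $L\sqcup_AB\to Z$ form a square from it to $gf$. Take a solution $K'\to L'$, and put $K''=K'\sqcup_KL$.

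The maps $K'\to X\to Y$ and $L\to Y$ define $K''\to Y$. The maps $K'\to L'$ and $L\to L\sqcup_AB\to L'$ define $K''\to L'$. These two maps out of $K''$ agree over $Z$. Since $K'\to K''$ is in $J$, the map $K''\to L'$ is in $\mathcal W$. It solves $i\to g$, by means of $A\to L\to K''$ and $B\to L\sqcup_AB\to L'$.

(c) Take a normal solution $K\to L$ of $i\to gf$, and put $P=K\sqcup_AB$. The maps $K\to X\to Y$ and $B\to Y$ define $P\to Y$. Together with $L\to Z$, this gives a square from the test map $P\to L$ to $g$. Take a normal solution $K'\to L'$:
$$\begin{array}{ccccc}
P&\to&K'&\to&Y\\
\downarrow&&\downarrow&&\downarrow\\
L&\to&L'&\to&Z.
\end{array}$$
Let $j\colon Y\to Y'=Y\sqcup_{K'}L'$. The maps $K\to X$ and $L\to L'\to Y'$ make $K\to L$ a solution of $i\to jf$.

If $Y$ is fibrant, then $j$ has a retraction, and composing with it solves $i\to f$.

Suppose instead that (Des) holds. The map $K\to P$ is in $I$. The composite $P\to K'\to L'$ factors through $L$, so it is null relative to $K$. By (Des), $P\to K'$ factors as $P\to L''\to K'$ with $K\to L''$ in $\mathcal W$. The maps $K\to X$ and $L''\to K'\to Y$ make $K\to L''$ a solution of $i\to f$. ∎

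**Proposition 3.2.** *For $f\colon X\to Y$ in $\mathcal M$,*
$$f\in\mathbf W\iff r_Yf\in\mathbf E\iff Rf\in\mathbf E.$$
*If $Y$ is fibrant, these conditions are equivalent to $f\in\mathbf E$.*

*Proof.* We have $r_Yf=Rf\circ r_X$ and $r_X\in\mathbf E$. So the second and third conditions are equivalent, by Lemma 3.1(a),(b). Let $\mathbf W'$ be the class they define.

By Lemma 3.1(a), $\mathbf L\subseteq\mathbf E\subseteq\mathbf W'$. By the three parts of Lemma 3.1, $\mathbf E$ satisfies two out of three for maps between fibrant objects. Hence $\mathbf W'$ satisfies two out of three, and $\mathbf W\subseteq\mathbf W'$.

Conversely, let $f\in\mathbf W'$. Choose an $I$-injective map $q\colon Q\to X$ with $Q$ an $I$-cell complex. Factor
$$r_Yfq=pj,$$
where $j\colon Q\to Q'$ is a relative $J$-cell complex and $p$ is $J$-injective. Lemmas 2.3 and 3.1(a),(b) give $p\in\mathbf E$. By Lemma 2.2, $p$ lifts against all test maps.

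Now $Q'$ is an $I$-cell complex. By Lemma 2.3(2), every map $A\to Q'$ with $A$ finite factors through a finite cofibrant object $A'$. A lifting problem for $p$ against a cofibration $A\to B$ therefore reduces to one against the test map $A'\to A'\sqcup_AB$. Hence $p$ is $I$-injective. Thus $p,j,q,r_Y$ all lie in $\mathbf L$, and $f\in\mathbf W$.

The last assertion follows from Lemma 3.1(a),(c) with $g=r_Y$. ∎

## 4. Proof of Theorem A

**Lemma 4.1.** *Let $u'\to u$ be a levelwise equivalence of finite maps, and let $u\to h$ be a square in $\mathcal M$ such that $u'\to h$ is solvable. Then for every square $i\to u$ from a test map, the composite $i\to h$ is solvable.*

*Proof.* In $\mathcal C^\to$, factor $u'\sqcup i\to u$ as a levelwise cofibration $u'\sqcup i\to u''$ followed by a levelwise equivalence. To do this, factor the map of domains, push out, and factor the induced map to the codomain of $u$.

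Both objects of $i$ are cofibrant, so $u'\to u''$ is levelwise in $J$. Let $w$ be a solution of $u'\to h$. Then $w\to w\sqcup_{u'}u''$ is levelwise in $J$. Hence the arrow $w\sqcup_{u'}u''$ lies in $\mathcal W$, and $i\to h$ factors through it. ∎

**Proposition 4.2.** *For $f\colon X\to Y$ in $\mathcal M$, the following are equivalent.*

1. *$f\in\mathbf W$.*
2. *Every square $u\to f$ with $u$ finite factors as $u\to v\to f$, with $v$ finite and $u\to v$ weakly solvable.*
3. *$f$ is a filtered colimit of finite maps $f_t\colon X_t\to Y_t$ such that, for each $t$, some transition square $f_t\to f_s$ is weakly solvable.*

*Proof.* Suppose $f$ is a filtered colimit of finite maps $f_t\colon X_t\to Y_t$. Since $R$ preserves filtered colimits, $r_Yf=\operatorname{colim}r_{Y_t}f_t$. By Lemma 2.3(2), each $r_{Y_t}f_t$ is a filtered colimit, under $f_t$, of maps $jf_t$ with $j\in J$. We use this description twice.

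(1)⇒(2). Choose such a presentation of $f$ with compatible squares $u\to f_t$, and choose a resolution $\tilde u\to u$. By Proposition 3.2, $\tilde u\to r_Yf$ is solvable. Applying compactness twice, $\tilde u\to jf_t$ is solvable for some $t$ and some $j\in J$. Since $f_t\to jf_t$ is a levelwise equivalence, $u\to f_t$ is weakly solvable.

(2)⇒(3). Use the canonical diagram indexed by $\mathcal C^\to/f$.

(3)⇒(1). Let $i\to r_Yf$ be a square from a test map. It factors through some $jf_t$ with $j\in J$. Choose $t\to s$ and a solvable composite
$$u'\to f_t\to f_s\to v'$$
whose first and last squares are levelwise equivalences. Replacing $u'$ by a resolution, we may assume that it is a test map. Write $v'\colon X'\to Y'$.

Lemma 3.1(a), applied to $X_s\to X'\to Y'$, shows that $u'\to(X_s\to Y')$ is solvable. Lemma 3.1(c), applied to $X_s\to Y_s\to Y'$, then shows that $u'\to j'f_s$ is solvable for some $j'\in J$. The map $Y_s\to RY$ extends along $j'$, so $u'\to r_Yf$ is solvable.

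Now apply Lemma 4.1 to the levelwise equivalence $u'\to f_t\to jf_t$ and the square $jf_t\to r_Yf$. It shows that $i\to r_Yf$ is solvable. Hence $r_Yf\in\mathbf E$, and $f\in\mathbf W$. ∎

**Proof of Theorem A.** Suppose $\mathbf W=\mathbf L$, and let $u_0\to u_1\to\cdots$ be a sequence of weakly solvable squares. By Proposition 4.2, its colimit $f$ lies in $\mathbf W=\mathbf L$. So $u_0\to f$ is solvable, and by compactness some $u_0\to u_n$ is solvable.

Conversely, assume the condition on sequences. Let $f\in\mathbf W$, and let $u_0\to f$ be a square with $u_0$ finite. Repeated use of Proposition 4.2(2) gives a sequence $u_0\to u_1\to\cdots$ of weakly solvable squares over $f$. Some $u_0\to u_n$ is solvable, so $u_0\to f$ is solvable. By Lemma 2.1, $f\in\mathbf L$. ∎

## 5. The left proper case

In this section $\mathcal C$ is left proper.

**Lemma 5.1.** $\mathbf E=\mathbf L$.

*Proof.* Let $f\in\mathbf E$, and let $u\to f$ be a square with $u\colon A\to B$ finite. Choose a resolution $\tilde u\colon\tilde A\to\tilde B$ and a normal solution $K\to L$ of $\tilde u\to f$.

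The maps $\tilde A\to K$ and $\tilde B\to L$ are cofibrations. By left properness, $K\to K\sqcup_{\tilde A}A$ and $L\to L\sqcup_{\tilde B}B$ are in $\mathcal W$. Hence
$$K\sqcup_{\tilde A}A\longrightarrow L\sqcup_{\tilde B}B$$
is in $\mathcal W$, and it solves $u\to f$. ∎

### Proof of Theorem B

We use Lurie's form of Smith's theorem [L, Proposition A.2.6.13, printed edition]. It gives a left proper combinatorial model structure on a locally presentable category, with generating cofibrations a set $I$ and weak equivalences a class $\mathbf W$, under the following hypotheses.

- (i) $\mathbf W$ contains the isomorphisms, satisfies two out of three, and is closed under filtered colimits. It has a subset such that every member of $\mathbf W$ is a filtered colimit of members of that subset.
- (ii) For $A\to B$ in $I$, a map $A\to X$, and $f\colon X\to Y$ in $\mathbf W$, the map $f\sqcup_AB\colon X\sqcup_AB\to Y\sqcup_AB$ lies in $\mathbf W$.
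- (iii) Every $I$-injective map lies in $\mathbf W$.

By Proposition 3.2 and Lemma 5.1, $\mathbf W=R^{-1}(\mathbf L)$. The full subcategory $\mathbf L\simeq\operatorname{Ind}(\mathcal W)$ of $\mathcal M^\to$ is accessible and closed under filtered colimits, and $R$ preserves filtered colimits. So $\mathbf W$ is closed under filtered colimits. It is also accessible, being the inverse image of an accessible, accessibly embedded subcategory under an accessible functor [AR, 2.50]. This proves (i).

For (ii), suppose first that $f\in\mathbf L$. Write $f$ as a filtered colimit of maps $f_t\in\mathcal W$ under $A$. Each $f_t\sqcup_AB$ is in $\mathcal W$ by left properness, so $f\sqcup_AB\in\mathbf L$. For general $f\in\mathbf W$, apply this to $r_Yf$ and $r_Y$, which lie in $\mathbf L$, and use two out of three.

Condition (iii) is Lemma 2.3(1). So the model structure exists. Its fibrations are $J$-injective, since members of $J$ are trivial cofibrations.

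We next show:

> $(*)$ Every cofibration $k$ of $\mathcal M$ that lies in $\mathbf L$ is a retract of a relative $J$-cell complex.

Factor $k=pj$, with $j$ a relative $J$-cell complex and $p$ a $J$-injective map. By Lemmas 3.1(b) and 5.1, $p\in\mathbf L$. By Lemma 2.2, $p$ is $I$-injective. Hence $k$ lifts against $p$, and so it is a retract of $j$.

(1) Let $f\colon X\to Y$ have $J$-injective codomain. By Proposition 3.2 and Lemma 5.1, $f\in\mathbf W$ iff $f\in\mathbf L$.

Suppose $f$ is $J$-injective. Factor it as a trivial cofibration $k$ followed by a fibration $p$. The codomain of $k$ is $J$-injective, so $k\in\mathbf L$. By $(*)$, $k$ lifts against $f$. Hence $f$ is a retract of $p$, and so it is a fibration. Taking $Y$ terminal identifies the fibrant objects.

(2) Let $f\in\mathbf W$ be finite, and apply Proposition 4.2(2) to the identity square of $f$. It shows that, in $\mathcal C[\mathcal W^{-1}]$, the map $f$ is a retract of an isomorphism. So $f$ is invertible there. Conversely, a map invertible in $\mathcal C[\mathcal W^{-1}]$ is invertible in the homotopy category of the model category $\mathcal M$, so it is a weak equivalence.

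(3) If $\mathbf W=\mathbf L$, then $J$ generates the trivial cofibrations by $(*)$. Conversely, if $J$ generates them, then all trivial cofibrations and trivial fibrations lie in $\mathbf L$, by Lemmas 2.1 and 2.3. Since $\mathbf L=\mathbf E$ is closed under composition, $\mathbf W=\mathbf L$. ∎

### Proof of Theorem C

(1) Under (Des), Lemma 3.1 shows that $\mathbf E$ satisfies two out of three. By Lemma 5.1, $\mathbf E=\mathbf L$.

(3) If all objects are fibrant, then every $j\in J$ has a retraction, and (Des) follows.

Under the second hypothesis, take the data of (Des), and factor $jh$ as $P\to L\to Y'$ with $K\to L$ in $\mathcal W$. Factor $L\to Y'$ as a weak equivalence $L\to\hat L$ followed by a right proper map. Put $T=\hat L\times_{Y'}Y$. Then $h$ factors through $T$. The projection $T\to\hat L$ is a weak equivalence, so $K\to P\to T$ is one too. Thus $h$ is null relative to $K$.

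(2) *Necessity.* Suppose $\mathbf W=\mathbf L$ and $\mathcal M$ is right proper.

For (Des), repeat the preceding construction in $\mathcal M$, factoring $L\to Y'$ as a trivial cofibration followed by a fibration. This factors $h$ through an ind-object $T$ such that $K\to P\to T$ is in $\mathbf L$. Take a normal solution $K_1\to L_1$ of the square $(K\to P)\to(K\to T)$. Then $h$ factors through the finite object $K\sqcup_{K_1}L_1$, and $K\to K\sqcup_{K_1}L_1$ is in $J$. So $h$ is null relative to $K$.

For (App), consider a square from a cofibration $i\colon A\to B$ to a map $w\colon Y\to Y'$ in $\mathcal W$. Factor $B\to Y'$ as a relative $J$-cell complex $B\to\hat B$ followed by a $J$-injective map. The latter is a fibration by Theorem B(3). Hence $v\colon\hat B\times_{Y'}Y\to\hat B$ is in $\mathbf L$.

A solution $K\to L$ of the induced square $i\to v$ also solves $i\to w$. By Lemma 2.3(2), the map $L\to\hat B$ factors, under $B$, through some $B^+$ with $B\to B^+$ in $J$. Thus $L\to Y'$ is null relative to $B$.

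*Sufficiency.* By (1), $\mathbf W=\mathbf L$. Let $w\colon Y\to Y'$ be in $\mathbf L$, let $E\to Y'$ be a fibration, and let $v\colon E\times_{Y'}Y\to E$ be the projection. Consider a square $i\to v$ from a test map $i\colon A\to B$.

The composite $i\to w$ factors through a member of $\mathcal W$. So (App) gives a solution $K\to L$ of $i\to w$ and a factorization $L\to B^+\to Y'$ with $B\to B^+$ in $\mathcal W$. Passing to a normal solution and then factoring $L\to B^+$, we may assume that $B\to B^+$ is in $J$.

Now $B\to E$ extends to a map $B^+\to E$ over $Y'$. This gives $L\to E$ and, together with $K\to Y$, a map $K\to E\times_{Y'}Y$. These maps make $K\to L$ a solution of $i\to v$. Hence $v\in\mathbf E=\mathbf L$, and $\mathcal M$ is right proper. It is left proper by Theorem B. ∎

## 6. The Joyal model structure: proof of Theorem D

We identify categories with their nerves, and write $\tau$ for the left adjoint of the nerve. We use standard facts about the Joyal model structure [L, §2.2.5]. Its cofibrations are the monomorphisms. Inner anodyne maps are weak categorical equivalences. Weak categorical equivalences are stable under products with any simplicial set, and $\tau$ sends them to equivalences of categories.

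### Construction

Let $P$ be the poset with elements $x_n,y_n$ for $n\ge0$, whose strict relations are exactly
$$x_m<x_n,\qquad y_m<y_n,\qquad y_m<x_n\qquad(m>n).$$
Let $S=\{\cdots<s_1<s_0\}$, and define $\pi\colon P\to S$ by $x_n,y_n\mapsto s_n$. For a poset $Q$, let $Q^\triangleleft$ be $Q$ with a new least element $*$. Put
$$X=S^\triangleleft,\qquad Y=P^\triangleleft\sqcup_PS,$$
where the pushout is formed in simplicial sets. The simplices of $Y$ are those of $S$, together with those of $P^\triangleleft$ whose first vertex is $*$.

The sections $s_n\mapsto x_n$ and $s_n\mapsto y_n$ of $\pi$ induce maps $k,k'\colon X\to Y$, respectively. The map $\pi$ induces $\rho\colon Y\to X$, and
$$\rho k=\rho k'=1_X.$$
So $k$ is a monomorphism, and it is bijective on vertices. Let $\eta_n$ be the edge of $Y$ given by $*<y_n$. No $\eta_n$ lies in the image of $k$.

**Lemma 6.1.** *The map $k'$ is a relative cell complex of inner horn inclusions. Hence $k$ is a Joyal trivial cofibration.*

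*Proof.* Let $S'=\{y_n:n\ge0\}\subset P$. The map $k'$ is a cobase change of the inclusion $P\cup(S')^\triangleleft\subset P^\triangleleft$, so it suffices to treat that inclusion.

The missing nondegenerate simplices are the chains $\{*\}\cup\alpha\cup\beta$, where $\beta$ is a nonempty finite set of $x$'s with least element $x_n$, and $\alpha$ is a finite subset of $\{y_m:m>n\}$. Call such a chain *full* if $y_{n+1}\in\alpha$. Deleting $y_{n+1}$ is a bijection from the full chains to the other missing chains.

Attach the full chains in lexicographic order of $(|\beta|,|\alpha|)$, well-ordering ties arbitrarily. We check inductively that each step adds exactly a full chain and its partner. The faces of a full chain are as follows.

- The face omitting $*$ lies in $P$.
- A face omitting an element of $\beta$ has fewer $x$'s, so it is already present.
- A face omitting an element of $\alpha\setminus\{y_{n+1}\}$ is an earlier full chain.
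- The face omitting $y_{n+1}$ is the partner, which has not yet been added.

Since $*<y_{n+1}<x_n$, each step fills an inner horn. Thus $k'$ is a weak categorical equivalence. By two out of three, so are $\rho$ and $k$. ∎

For $N\ge-1$, put $P_N=P\setminus\{y_m:m>N\}$ and $Y_N=P_N^\triangleleft\sqcup_{P_N}S$. This is the subcomplex of $Y$ consisting of the simplices that have no edge $\eta_m$ with $m>N$. We have $Y_{-1}=k(X)$ and $Y=\bigcup_NY_N$.

**Lemma 6.2.** *Let $w\colon A\to B$ be a map of simplicial sets such that $\tau w$ is an equivalence. In any square from $w$ to $k\colon X\to Y_N$, the map $B\to Y_N$ lands in $k(X)$. Hence the square has a diagonal filler.*

*Proof.* By induction, it suffices to show that $B$ lands in $Y_{N-1}$ when $N\ge0$.

Let $D$ be the category obtained from $S^\triangleleft$ by adding a second arrow $\eta\colon *\to s_N$. For $n<N$, its composite with $s_N\to s_n$ is the unique arrow $*\to s_n$. The only isomorphisms of $D$ are identities.

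Define $P_N^\triangleleft\to D$ to agree with $\pi^\triangleleft$, except that it sends $*<y_N$ to $\eta$. This is a functor, because $y_N$ is minimal in $P_N$ and every element strictly above $y_N$ has index less than $N$. It induces a map $Y_N\to D$ that sends $\eta_N$ to $\eta$ and sends $k(X)$ into the subcategory $S^\triangleleft$.

The composite $\tau A\to\tau B\to D$ lands in $S^\triangleleft$. Since $\tau w$ is full and essentially surjective, every arrow of $\tau B$ is the image of an arrow of $\tau A$ composed with isomorphisms on both sides. These isomorphisms map to identities in $D$. Hence $\tau B\to D$ also lands in $S^\triangleleft$. So no edge of $B$ maps to $\eta_N$, and $B$ lands in $Y_{N-1}$.

The diagonal filler exists because $k$ is a monomorphism. ∎

**Proof of Theorem D.** By Lemma 6.2, each map $X\to Y_N$ is a Joyal fibration. This proves (2).

If a trivial cofibration $A\to B$ adds only finitely many edges, then in any square from it to $k$, the map $B\to Y$ lands in some $Y_N$. So Lemma 6.2 proves (3).

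For (1), consider the square $(\emptyset\to\Delta^1)\to k$ that selects $\eta_0$. Suppose it factors through a map $w\colon A\to B$ of finite simplicial sets with $\tau w$ an equivalence. Then $B$ lands in some $Y_N$, and hence in $k(X)$. This is impossible, since its image contains $\eta_0$. Therefore:

> $(**)$ $k$ is not a filtered colimit of maps $w$ between finite simplicial sets with $\tau w$ an equivalence.

This implies (1).

For the last assertion, the only nontrivial axiom of a weak cofibration category is factorization. There is a finite simplicial set $H$ with two distinct vertices such that $H\to\Delta^0$ is a weak categorical equivalence [BM, proof of Lemma 2.1]. The mapping cylinder
$$A\to(A\times H)\sqcup_AB\to B$$
gives the required factorization.

The ind-category is the category of simplicial sets. By Lemmas 6.1 and 2.3, $k'\in\mathbf L$. If $\mathbf L$ satisfied two out of three, then $\rho k'=1$ would give $\rho\in\mathbf L$, and $\rho k=1$ would give $k\in\mathbf L$. This contradicts $(**)$. ∎

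## 7. Sharpness: proof of Theorem E

A *simplicial* weak cofibration category [B] has an action $\otimes$ of finite simplicial sets that preserves finite colimits in each variable. The pushout-product of two cofibrations must be a cofibration, and must be acyclic if either factor is.

Every category with finite colimits has the action
$$K\otimes A=\coprod_{\pi_0K}A.$$
For this action, simplicial homotopy equivalences are isomorphisms. The pushout-product of a weak homotopy equivalence of finite simplicial sets with any map is also an isomorphism.

### Fibrancy cannot be deleted

Take finite simplicial sets. Let every map be a cofibration, and let $\mathcal W$ consist of the maps that $\tau$ sends to isomorphisms. Since $\tau$ preserves colimits, this is a weak cofibration category, and it is simplicial for the action above. It has finite limits, and all its objects are cofibrant.

Inner horn inclusions lie in $J$, so $k'\in\mathbf L$. By $(**)$, $k\notin\mathbf L$. As in Section 6, the category is not ind-admissible.

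### Cofibrancy cannot be deleted

Fix a prime $p$, and let $\mathcal A$ be the category of countable abelian $p$-groups. Write $A[p]$ for the kernel of $p$ on $A$. Declare $f\colon A\to B$ to be

- a weak equivalence if $A[p]\to B[p]$ is bijective;
- a cofibration if $B=f(A)+B[p]$.

Cofibrations are stable under composition and cobase change, because homomorphisms preserve elements killed by $p$. Weak equivalences are injective, and it follows that $J$ consists of the isomorphisms. The factorization of $f$ is $A\to f(A)+B[p]\to B$. So $\mathcal A$ is a weak cofibration category with finite limits in which every object is fibrant.

It is simplicial for the action above. Indeed, if $A\to B$ is a cofibration, then so is $L\otimes A\to L\otimes B$. The pushout-product of $A\to B$ with $K\to L$ has image containing that of $L\otimes A$, so it is a cofibration. It is an isomorphism if either factor is acyclic.

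Let $G=\bigoplus_{n\ge1}\mathbb Z/p^n$, and let $\sigma$ be the square from $G\to0$ to itself given by multiplication by $p$. Precomposed with the levelwise equivalence $(G[p]\to0)\to(G\to0)$, it factors through $0\to0$. So $\sigma$ is weakly solvable.

Suppose $\sigma^n$ had a solution $K\to L$. Then $G\to K\to L$ would be zero. Since $K\to L$ is injective, $G\to K$ would be zero, forcing $p^nG=0$. This is false. By Theorem A, $\mathcal A$ is not ind-admissible. This completes the proof of (1).

### Left properness cannot be omitted from Theorem B

In $\operatorname{Ind}\mathcal A$, put
$$U=\operatorname{colim}\bigl(G\xrightarrow pG\xrightarrow p\cdots\bigr),\qquad
V=\operatorname{colim}\bigl(G/pG\xrightarrow pG/p^2G\xrightarrow p\cdots\bigr).$$
Suppose there were a model structure with weak equivalences $\mathbf W$ in which the members of $I$ are cofibrations.

By Proposition 4.2, $U\to0$ lies in $\mathbf W$. It is also a cofibration: it is the cobase change of a coproduct of copies of $G\to0$ along the epimorphism $\coprod G\to U$. The quotient maps $G\to G/p^nG$ define an epimorphism $U\to V$, so $V\to0$ is a cobase change of $U\to0$. Hence $V\to0$ would lie in $\mathbf W$.

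The functor $\operatorname{Hom}(G/pG,-)$ on $\operatorname{Ind}\mathcal A$ inverts $\mathcal W$ and preserves filtered colimits. It therefore inverts $\mathbf L$, and hence $\mathbf W$. But $\operatorname{Hom}(G/pG,V)\ne0$, because $p^n\colon G/pG\to G/p^{n+1}G$ is nonzero for every $n$. This contradiction proves (2).

### There is no first-order criterion

For $N\ge1$, let $\mathcal C_N$ be the category of finite $\mathbb Z/p^N$-modules. Let every map be a cofibration, and let $\mathcal W$ consist of the maps that are isomorphisms modulo $p$. Reduction modulo $p$ preserves colimits, so this is a weak cofibration category. Its ind-category is the category of all $\mathbb Z/p^N$-modules.

Every member of $\mathbf L$ is an isomorphism modulo $p$. Conversely, let $f\colon M\to M'$ be an isomorphism modulo $p$. It is surjective because $p$ is nilpotent, and its kernel $H$ lies in $pM$. So $f$ is the filtered colimit of the weak equivalences
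$$B\to B/(H\cap pB),$$
where $B$ runs over the finite submodules of $M$. Thus $\mathbf L$ is the class of isomorphisms modulo $p$, and $\mathcal C_N$ is ind-admissible.

Let $\sigma_N$ be the square from $0\to\mathbb Z/p^N$ to itself given by multiplication by $p$. It becomes zero after composition with the levelwise equivalence to $0\to\mathbb Z/p$, so it is weakly solvable. If $\sigma_N^n$ has a solution $K\to L$, then $L\to\mathbb Z/p^N$ is zero, because $K\to L$ is surjective. Hence $n\ge N$.

Use the language of categories with predicates for $I$ and $\mathcal W$. The axioms of a weak cofibration category are first-order, since finite colimits amount to an initial object and pushouts. The statements "$\sigma$ is weakly solvable" and, for fixed $n$, "$\sigma^n$ is solvable" are also first-order.

By Łoś's theorem, a nonprincipal ultraproduct of skeleta of the $\mathcal C_N$ is a small weak cofibration category in which every map is a cofibration. In it, the square $(\sigma_N)_N$ is weakly solvable and has no solvable power. By Theorem A, the ultraproduct is not ind-admissible. A class defined by first-order axioms is closed under ultraproducts, so (3) follows. ∎

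## References

- **[AR]** J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.
- **[B]** I. Barnea, *The two out of three property in ind-categories and a convenient model category of spaces*, arXiv:1507.08709.
- **[BS]** I. Barnea and T. M. Schlank, *Model structures on ind-categories and the accessibility rank of weak equivalences*, arXiv:1407.1817.
- **[BM]** T. Blom and I. Moerdijk, *Simplicial model structures on pro-categories*, arXiv:2009.07539.
- **[C]** A. Campbell, *A counterexample in quasi-category theory*, Proc. Amer. Math. Soc. 148 (2020), 37–40.
- **[F]** M. Feller, *Generalizing quasi-categories via model structures on simplicial sets*, arXiv:2111.06512.
- **[GJ]** P. Goerss and J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.
- **[H]** S. Henry, *Algebraic models of homotopy types and the homotopy hypothesis*, arXiv:1609.04622.
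- **[I]** D. C. Isaksen, *Strict model structures for pro-categories*, in Categorical Decomposition Techniques in Algebraic Topology, Progr. Math. 215, Birkhäuser, 2004.
- **[L]** J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
- **[RR]** G. Raptis and J. Rosický, *The accessibility rank of weak equivalences*, Theory Appl. Categ. 30 (2015), 687–703.
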